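\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\d{\delta}
\def\a{\alpha}
\def\b{\beta}
\def\om{\omega}
\def\E{\mathcal E}
\def\R{\mathbb R}

\begin{document}

\title{A superpotential for the Gauss-Bonnet-Chern mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Wu proved that the Gauss-Bonnet-Chern mass of an asymptotically flat
manifold agrees with a flux of the Lovelock tensor, and with a mass built from
Chern's form $\Phi_k$. We give a short, self-contained proof. Up to negligible
terms, the Lovelock tensor is the divergence of one explicit skew-symmetric
field, and the mass integrand is its trace. The product rule then shows that the
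two fluxes differ by the integral of an exact form over a sphere.
\end{abstract}

\maketitle

\section{Introduction}

The basic invariant of an asymptotically flat manifold is its ADM mass
\cite{ADM,Bar}. Here a complete smooth Riemannian manifold $(M^n,g)$ is called
asymptotically flat of decay order $\tau>0$ if the complement of a compact set
has coordinates $x\in\R^n\setminus B_R(0)$ in which
\begin{equation}\label{AF}
|g_{ij}-\d_{ij}|+r|g_{ij,l}|+r^2|g_{ij,ls}|=O(r^{-\tau}),\qquad r=|x|.
\end{equation}
Commas denote partial derivatives. We write $\nu$ and $d\sigma^g$ for the outer
unit normal and the area element of $S_r=\{|x|=r\}$ with respect to $g$, and
$\nu^\d$, $d\sigma^\d$ for the Euclidean ones.

Ashtekar-Hansen \cite{AH} and Chru\'sciel \cite{Ch} expressed the ADM mass by a
curvature integral. In the Riemannian setting this is the flux of the Einstein
tensor against the position field $X=x^j\p_j$. The formula was proved through a
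density theorem by Huang \cite{Hu}, by a computation in coordinates by Miao-Tam
\cite{MT}, and through the contracted Bianchi identity by Herzlich \cite{H}.

Ge-Wang-Wu \cite{GWW} and Li-Nguyen \cite{LN} found higher order analogues of
the ADM mass, in which the Gauss-Bonnet-Chern curvature $L_k$ takes the place of
the scalar curvature. Wang-Wu \cite{WW} proposed two more, using the Lovelock
tensor $\E=\E^{(k)}$ and Chern's form $\Phi_k$. These objects, and the $4$-tensor
$P=P_{(k)}$ below, are recalled in Section 2.

\begin{defi}[\cite{GWW,WW}]\label{def}
Let $1\le k<\frac n2$ and $c=\big(2^{k-1}(n-1)!\,\om_{n-1}\big)^{-1}$, where
$\om_{n-1}$ is the area of the unit sphere in $\R^n$. Set
\begin{align*}
m_{GBC}(r)&=c\,(n-2k)!\int_{S_r}P^{ijls}g_{jl,s}\,\nu^\d_i\,d\sigma^\d,\\
m_I^k(r)&=-c\,(n-2k-1)!\int_{S_r}\E(X,\nu)\,d\sigma^g,\\
m_k^C(r)&=\frac c2\int_{S_r}r^{n-2k}\,\nu^*(\Phi_k).
\end{align*}
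Their limits as $r\to\infty$ are the Gauss-Bonnet-Chern (GBC) mass $m_{GBC}$,
the intrinsic mass $m_I^k$ and the Chern mass $m_k^C$.
\end{defi}

The purpose of this note is a simpler proof of the main theorem of \cite{WW}.

\begin{thm}[Wang-Wu]\label{main}
Let $1\le k<\frac n2$. Let $(M^n,g)$ be asymptotically flat of decay order
$\tau>\frac{n-2k}{k+1}$, with $L_k\in L^1(M,g)$. Then the three limits exist and
$$m_{GBC}=m_I^k=m_k^C.$$
\end{thm}

The proof in \cite{WW} compares $m_{GBC}$ and $m_k^C$ through a volume integral.
It writes $L_k$ as an approximate divergence in two ways, once from
$\nabla_iP^{ijls}=0$ and once from Chern's recursion formula for $d\Phi_k$. It
then follows \cite{H} in gluing $g$ to the flat metric across a large annulus,
and integrates both expansions for the glued metric. Herzlich \cite{H2} later
recast the GBC mass in the calculus of double forms and, following
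\cite{H,WW}, obtained a Lovelock formula for the associated center of mass.

We need neither expansion, no Bianchi identity and no auxiliary metric. Instead
we write down a field $H^{ia}_j=-H^{ai}_j$ which satisfies, up to negligible
terms,
\begin{enumerate}[(i)]
\item $\p_aH^{ia}_j=\E^i{}_j$,
\item $H^{ia}_a=(n-2k)P^{ijls}g_{jl,s}$.
\end{enumerate}
Both can be read off from its definition (Lemma \ref{key}). By the product rule,
$$\p_a\big(x^jH^{ia}_j\big)=(n-2k)P^{ijls}g_{jl,s}+\E^i{}_j\,x^j$$
to the same accuracy. The left side has zero flux through $S_r$ by
skew-symmetry, and this is the equality $m_{GBC}=m_I^k$. The existence of the
limit follows from the trace of (i). The remaining equality $m_I^k=m_k^C$ is
pointwise linear algebra. For that step we keep the idea of
\cite[Lemma 6.2]{WW}, and include the short proof.

For $k=1$ the idea behind (i) and (ii) is classical. In that case $H$ is, up to
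normalization, the linearized superpotential of Freud \cite{F}, and integration
by parts against the position vector underlies Chru\'sciel's treatment \cite{Ch}
of the Ashtekar-Hansen formula; see also \cite{AT}. The argument of \cite{MT} is
a related Euclidean integration by parts over a solid region. Superpotentials
for Lovelock gravity have also been studied in physics, for instance in
\cite{KL,Pe}. What we add is the observation that the field \eqref{H} carries out
this integration by parts for every $k$ under \eqref{AF} alone.

In Section 2 we fix the notation. The superpotential is introduced in Section 3.
Section 4 shows that $m_{GBC}$ exists and equals $m_I^k$, and Section 5 treats
the Chern mass.

\section{The Lovelock tensor and Chern's form}

Latin indices run from $1$ to $n$, Greek indices from $1$ to $n-1$, and repeated
indices are summed. The generalized Kronecker delta
$\d^{i_1\cdots i_q}_{j_1\cdots j_q}=\det(\d^{i_s}_{j_t})$ is skew-symmetric in
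each row of indices. When the indices take $N$ values, it obeys the contraction
rule
\begin{equation}\label{contr}
\d^{m\,i_1\cdots i_q}_{m\,j_1\cdots j_q}=(N-q)\,\d^{i_1\cdots i_q}_{j_1\cdots j_q}.
\end{equation}
The sign of the curvature tensor is such that $R_{ab}{}^{ab}$ is the scalar
curvature. We abbreviate
$$I=a_2b_2\cdots a_kb_k,\qquad J=c_2d_2\cdots c_kd_k,\qquad
\mathcal R_I^J=\prod_{p=2}^kR_{a_pb_p}{}^{c_pd_p}.$$
For $k=1$ the strings are empty and the product is $1$. The Gauss-Bonnet-Chern
curvature, the Lovelock tensor \cite{Lo} and the tensor $P$ are
\begin{align}
L_k&=2^{-k}\,\d^{abI}_{cdJ}\,R_{ab}{}^{cd}\,\mathcal R_I^J,\notag\\
\E^i{}_j&=-2^{-k-1}\,\d^{iabI}_{jcdJ}\,R_{ab}{}^{cd}\,\mathcal R_I^J,\label{E}\\
P^{ijls}&=2^{-k}\,\d^{ijI}_{cdJ}\,\mathcal R_I^J\,g^{cl}g^{ds}.\label{P}
\end{align}
By \eqref{contr}, $\E^a{}_a=-\frac{n-2k}2L_k$.

Chern's form $\Phi_k$ \cite{Chern} lives on the unit sphere bundle, and we need
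only its pull-back by $\nu$. Along $S_r$ take a local positively oriented
orthonormal frame $e_1,\dots,e_n$ with $e_n=\nu$ and dual coframe
$\theta_1,\dots,\theta_n$. With the signs used in \cite{WW}, we have on $S_r$
\begin{equation}\label{conv}
\begin{gathered}
\Omega_{\a_1\a_2}=\tfrac12R_{\a_1\a_2}{}^{\b_1\b_2}\,\theta_{\b_1}\wedge\theta_{\b_2},
\qquad \om_{\a n}=g(\nabla e_\a,\nu)=-h_\a^\b\,\theta_\b,\\
d\sigma^g=(-1)^{n-1}\theta_1\wedge\cdots\wedge\theta_{n-1},
\end{gathered}
\end{equation}
where $h_\a^\b=g(\nabla_{e_\b}\nu,e_\a)$ is the second fundamental form, and
\begin{equation}\label{Phi}
\nu^*(\Phi_k)=\d^{\a_1\cdots\a_{n-1}}_{1\,\cdots\,n-1}\,
\Omega_{\a_1\a_2}\wedge\cdots\wedge\Omega_{\a_{2k-1}\a_{2k}}
\wedge\om_{\a_{2k+1}n}\wedge\cdots\wedge\om_{\a_{n-1}n}.
\end{equation}

Throughout we put
$$\mu=(k+1)\tau+2k,$$
so that the condition $\tau>\frac{n-2k}{k+1}$ reads $\mu>n$. By \eqref{AF}, the
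curvature is $O(r^{-\tau-2})$, and hence $\E=O(r^{\tau-\mu})$. Also
$\nu=X/r+O(r^{-\tau})$ and $d\sigma^g=(1+O(r^{-\tau}))\,d\sigma^\d$. Therefore
\begin{equation}\label{swap}
\begin{split}
\E(X,\nu)\,d\sigma^g&=\big(\E^i{}_j\,x^j\nu_i^\d+O(r^{1-\mu})\big)\,d\sigma^\d\\
&=\big(r\,\E(\nu,\nu)+O(r^{1-\mu})\big)\,d\sigma^g.
\end{split}
\end{equation}
An error $O(r^{1-\mu})$ contributes $O(r^{n-\mu})$ to an integral over $S_r$.

\section{A superpotential}

In this section and the next, all components refer to the coordinates $x$.
Define
\begin{equation}\label{H}
H^{ia}_j=-\frac12\,\d^{iabI}_{jcdJ}\,g_{bc,d}\,G_I^J,
\qquad\text{where}\quad G_I^J=\prod_{p=2}^kg_{b_pc_p,a_pd_p}.
\end{equation}
Clearly $H^{ia}_j=-H^{ai}_j$.

\begin{lem}\label{key}
On an asymptotically flat manifold of decay order $\tau>0$,
\begin{align}
\p_aH^{ia}_j&=\E^i{}_j+O(r^{-\mu}),\label{div}\\
H^{ia}_a&=(n-2k)\,P^{ibcd}g_{bc,d}+O(r^{1-\mu}).\label{tr}
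\end{align}
\end{lem}

\begin{proof}
The coordinate formula for the curvature and \eqref{AF} give
$$R_{ab}{}^{cd}=\tfrac12\big(g_{bc,ad}-g_{ac,bd}-g_{bd,ac}+g_{ad,bc}\big)
+O(r^{-2\tau-2}).$$
The four terms arise from the first by skew-symmetrizing in $a,b$ and in $c,d$.
So against a generalized Kronecker delta, each factor $R_{ab}{}^{cd}$ can be
replaced by $2g_{bc,ad}+O(r^{-2\tau-2})$. Thus \eqref{E} and \eqref{P} become
\begin{align}
\E^i{}_j&=-\tfrac12\,\d^{iabI}_{jcdJ}\,g_{bc,ad}\,G_I^J+O(r^{-\mu}),\label{E0}\\
P^{ibcd}g_{bc,d}&=\tfrac12\,\d^{ibI}_{cdJ}\,g_{bc,d}\,G_I^J+O(r^{1-\mu}).\label{P0}
\end{align}

Apply $\p_a$ to \eqref{H}. When it falls on a factor of $G_I^J$, it produces
$g_{b_pc_p,a_pd_pa}$. This is symmetric in $a$ and $a_p$, while the delta is
skew-symmetric in them, so these terms vanish identically. When it falls on
$g_{bc,d}$, it produces the main term of \eqref{E0}. This proves \eqref{div}.

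Next set $j=a$ in \eqref{H} and sum. By \eqref{contr},
$\d^{iabI}_{acdJ}=-(n-2k)\,\d^{ibI}_{cdJ}$, so we obtain $n-2k$ times the main
term of \eqref{P0}. This proves \eqref{tr}.
\end{proof}

\section{Equivalence of the GBC mass and the intrinsic mass}

\begin{thm}\label{thmA}
For any decay order $\tau>0$,
\begin{equation}\label{A}
m_{GBC}(r)-m_I^k(r)=O(r^{n-\mu}).
\end{equation}
If $\mu>n$ and $L_k\in L^1(M,g)$, then $m_{GBC}(r)$ converges as $r\to\infty$.
\end{thm}

\begin{proof}
Let $U^{ia}=x^jH^{ia}_j$. By the product rule and Lemma \ref{key},
\begin{equation}\label{prod}
\p_aU^{ia}=H^{ia}_a+x^j\,\p_aH^{ia}_j
=(n-2k)P^{ibcd}g_{bc,d}+\E^i{}_j\,x^j+O(r^{1-\mu}).
\end{equation}
Write $dx=dx^1\wedge\cdots\wedge dx^n$. Since $U$ is skew-symmetric, the form
$$\p_aU^{ia}\,\iota_{\p_i}dx
=d\big(\tfrac12U^{ia}\,\iota_{\p_a}\iota_{\p_i}dx\big)$$
is exact, and so $\int_{S_r}\p_aU^{ia}\,\nu_i^\d\,d\sigma^\d=0$. Taking the flux
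of \eqref{prod} and using \eqref{swap}, we get
$$(n-2k)\int_{S_r}P^{ibcd}g_{bc,d}\,\nu_i^\d\,d\sigma^\d
+\int_{S_r}\E(X,\nu)\,d\sigma^g=O(r^{n-\mu}).$$
Multiplication by $c\,(n-2k-1)!$ gives \eqref{A}.

For the convergence, consider the vector field $V^i=H^{ia}_a$. By skew-symmetry
and \eqref{div},
$$\p_iV^i=-\p_iH^{ai}_a=-\E^a{}_a+O(r^{-\mu})=\tfrac{n-2k}2L_k+O(r^{-\mu}).$$
Under our assumptions this is integrable near infinity. By the divergence
theorem, the flux of $V$ through $S_r$ has a finite limit, and by \eqref{tr} so
does $m_{GBC}(r)$.
\end{proof}

\begin{rema}
Third derivatives of $g$ are never estimated, since they cancel. The proof uses
two exact integral identities, namely the vanishing flux of $\p_aU^{ia}$ and the
divergence theorem for $V$ on an annulus. After the cancellation both involve at
most two derivatives of $g$, so by mollification they also hold for $C^2$
metrics.
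\end{rema}

\section{Equivalence of the intrinsic mass and the Chern mass}

It remains to compare two integrands at a point. Components now refer to the
frame $e_1,\dots,e_n$ of Section 2.

\begin{lem}\label{chern}
For any decay order $\tau>0$,
$$r^{n-2k}\,\nu^*(\Phi_k)
=\big(-2\,(n-2k-1)!\;r\,\E(\nu,\nu)+O(r^{1-\mu})\big)\,d\sigma^g.$$
\end{lem}

\begin{proof}
Insert \eqref{conv} into \eqref{Phi}. The $n-1-2k$ minus signs of the
$\om_{\a n}$ cancel the sign in $d\sigma^g$, and we find
$$r^{n-2k}\,\nu^*(\Phi_k)=\frac r{2^k}\,
\d^{\a_1\cdots\a_{n-1}}_{\b_1\cdots\b_{n-1}}
\prod_{p=1}^kR_{\a_{2p-1}\a_{2p}}{}^{\b_{2p-1}\b_{2p}}
\prod_{q=2k+1}^{n-1}\big(r\,h_{\a_q}^{\b_q}\big)\;d\sigma^g.$$
On $TS_r$ we have $h=\nabla^2r/|\nabla r|$. The Christoffel symbols of the chart
are $O(r^{-\tau-1})$, so $r\,h_\a^\b=\d_\a^\b+O(r^{-\tau})$. Replacing each
$r\,h_\a^\b$ by $\d_\a^\b$ therefore costs $O(r^{1-\mu})$. Then \eqref{contr}
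with $N=n-1$, applied $n-1-2k$ times, turns the coefficient of $d\sigma^g$ into
$$(n-2k-1)!\;\frac r{2^k}\,\d^{\a_1\cdots\a_{2k}}_{\b_1\cdots\b_{2k}}
\prod_{p=1}^kR_{\a_{2p-1}\a_{2p}}{}^{\b_{2p-1}\b_{2p}}.$$
This equals $-2\,(n-2k-1)!\;r\,\E(e_n,e_n)$. Indeed, taking $i=j=n$ in \eqref{E}
restricts all the other indices to $\{1,\dots,n-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{chern} and \eqref{swap} give $m_k^C(r)-m_I^k(r)=O(r^{n-\mu})$. By
Theorem \ref{thmA}, $m_{GBC}(r)$ converges and
$m_{GBC}(r)-m_I^k(r)=O(r^{n-\mu})$. As $\mu>n$, the three quantities have the
same finite limit.
\end{proof}

\end{document}
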